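\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thmintr}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Embeddings and intersections of adelic groups]
{Short proofs of the embedding and intersection theorems for adelic groups}
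\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Badulin's theorem that the maps
$\A_I(X,\F)\to\A_J(X,\F)$, $I\subset J$, between adelic groups on an excellent
strongly biequidimensional scheme are injective. Our hypothesis on the sheaf
$\F$ concerns only its associated points. By induction on hypersurface sections
we deduce that $\A_I(X,\F)\cap\A_J(X,\F)=\A_{I\cap J}(X,\F)$ for a locally free
sheaf on a Cohen--Macaulay projective variety of any dimension over any field.
This contains Badulin's theorems for surfaces and threefolds and answers a
question of Parshin.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Adeles were defined on surfaces by A.N.~Parshin \cite{Pa1} and on arbitrary
Noetherian schemes by A.A.~Beilinson \cite{Be}; the details of the general
construction are due to A.~Huber \cite{Hu}. Let $\F$ be a quasicoherent sheaf on
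a Noetherian scheme $X$ of dimension $d$. Each non-empty set
$I\subset\{0,\ldots,d\}$ gives a group $\A_I(X,\F)$, a restricted product over
the flags of points whose codimensions form the set $I$. One puts
$\A_\varnothing(X,\F)=H^0(X,\F)$. For $I\subset J$ there is a canonical map
$$\varphi_{IJ}\colon\A_I(X,\F)\longrightarrow\A_J(X,\F).$$
When these maps are injective, all the groups lie in the largest one, and one
can ask whether
\begin{equation}\label{eqParshin}
\A_I(X,\F)\cap\A_J(X,\F)=\A_{I\cap J}(X,\F).
\end{equation}
A.N.~Parshin asked in \cite[Remark 5]{Pa3} whether this is always so for a
locally free sheaf on a Cohen--Macaulay projective variety.

For a regular projective surface, \eqref{eqParshin} was proved by T.~Fimmel and
A.N.~Parshin for $\F=\OO_X$ (see the account in \cite{BG}), and by R.Ya.~Budylin
and S.O.~Gorchinskiy \cite{BG} for locally free $\F$. The latter authors also
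showed that it fails on regular affine surfaces over countable fields.
D.V.~Osipov \cite{Os1} proved the analogue of \eqref{eqParshin} in all
dimensions for restricted adeles, which involve only one flag of subvarieties.

The closest earlier work is that of D.~Badulin \cite{Ba}. He proved that
$\varphi_{IJ}$ is injective for subsheaves of flat sheaves on a large class of
excellent schemes \cite[Theorem~1]{Ba}; the precise statement is corollary
\ref{corBadulin} below. He then obtained \eqref{eqParshin} for locally free
sheaves on normal projective surfaces \cite[Theorem~6]{Ba} and on regular
projective threefolds over a countable field \cite[Theorem~8]{Ba}. His proof of
injectivity uses analytic normality, intersection flatness, a computation of Tor
groups, and symbolic powers. His proof for threefolds uses, in addition, Bertini
theorems, the comparison of symbolic and ordinary powers, and the cohomology of
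a curtailed adelic complex, computed by means of $\varprojlim^1$. We know of no
other proofs of these results.

\subsection*{Main results}
We prove both the embedding theorem and the intersection theorems of \cite{Ba}
without any of the tools just listed. The terminology is explained in section
\ref{secPrelim}.

\begin{thmintr}[Theorem \ref{thmEmb}]\label{intrEmb}
Let $X$ be an excellent strongly biequidimensional scheme and let
$I\subset J\subset\{0,\ldots,\dim X\}$. If all associated points of a
quasicoherent sheaf $\F$ have codimension at most $\min J$, then
$\varphi_{IJ}\colon\A_I(X,\F)\to\A_J(X,\F)$ is injective.
\end{thmintr}

This contains \cite[Theorem 1]{Ba}, and the more general hypothesis is what
makes the proof short. The kernel of $\varphi_{IJ}$ is left exact in $\F$, so it
is enough to treat the residue field of a prime ideal $\p$ of a ring $R$. This
field is a union of copies of the normalization $B$ of $R/\p$. The associated
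primes of $B/f^nB$, $f\notin\p$, have height $\hgt\p+1$, so descending induction
on the height and Krull's intersection theorem finish the argument.

Theorem \ref{intrEmb} applies to torsion sheaves as well. Applied to the sheaf
of principal parts $\F_\eta/\F$, it gives the next statement, which is
\cite[Theorem 4]{Ba}.

\begin{thmintr}[Theorem \ref{thmNormal}]
Equality \eqref{eqParshin} holds if $X$ is a normal integral excellent strongly
biequidimensional scheme, $\F$ is flat, and $I\cap J=I\setminus0$.
\end{thmintr}

The same argument works for a Cohen--Macaulay sheaf with reducible and
non-reduced support. We may therefore argue by induction over \emph{all}
hypersurface sections, with no need to choose good ones. This answers Parshin's
question.

\begin{thmintr}[Theorem \ref{thmCM}, corollary \ref{corParshin}]\label{intrCM}
Let $X$ be an equidimensional Cohen--Macaulay projective scheme over a field and
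let $\F$ be a locally free sheaf on $X$. Then \eqref{eqParshin} holds for all
$I,J\subset\{0,\ldots,\dim X\}$.
\end{thmintr}

As a complement, theorem \ref{thmS2} shows that a torsion-free coherent sheaf on
a projective variety satisfies \eqref{eqParshin} for all $I,J$ exactly when it
satisfies Serre's condition $S_2$.

Several ingredients come from earlier work. Successive normalization along a
flag goes back to Parshin's description of local factors \cite{Pa2} (see
\cite[\S2.2]{Os2}). Normalization and the reduction to local factors are also
used in \cite[\S2]{Ba}. Writing $\F_\eta$ as the union of the sheaves $\F(D)$,
and passing to a limit over closed subschemes with the help of the vanishing of
cohomology of negative twists, are the methods of \cite[\S\S4, 5]{BG}, where the
projective argument is credited to Fimmel and Parshin. For locally free sheaves,
lemma \ref{lemLim} is essentially contained in \cite[\S\S4.1, 4.4]{Ba}. All of
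this is proved below. We quote only standard commutative algebra, Serre duality
on $\PP^N$, and the basic properties of adeles listed in section \ref{secAdeles}.

\section{Preliminaries}\label{secPrelim}

Rings are commutative, and all base rings and schemes are Noetherian. Sheaves
and subsheaves are quasicoherent, and locally free sheaves have finite rank. We
write $c\cup I$ and $I\setminus c$ for $\{c\}\cup I$ and $I\setminus\{c\}$, and
we put $\min\varnothing=\infty$.

\subsection{Commutative algebra}
The residue field of a prime ideal $\p$ of a ring $R$ is denoted by $k(\p)$ and
is regarded as an $R$-module.

\begin{lemma}\label{lemDev}
Consider a class of $R$-modules that contains $0$ and is closed under
isomorphisms, submodules, extensions and directed unions. If it contains $k(\p)$
for all $\p\in\Ass M$, then it contains $M$.
\end{lemma}
\begin{proof}
We may assume that $M$ is finitely generated. Primary decomposition embeds $M$
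in a finite sum $\bigoplus M_i$, where $\Ass M_i=\{\p_i\}\subset\Ass M$. The
module $M_i$ embeds in $(M_i)_{\p_i}$, which has a finite filtration with
quotients $k(\p_i)$.
\end{proof}

\begin{df}
A ring is \emph{biequidimensional of dimension $d$} if every maximal chain of
its prime ideals has length $d<\infty$.
\end{df}

In such a ring, all saturated chains from a minimal prime to a given prime $\q$
have the same length, because one chain above $\q$ completes each of them to a
maximal chain. Hence $\hgt\q=\hgt\p+\hgt(\q/\p)$ for $\p\subset\q$, maximal
ideals have height $d$, and $R/\p$ is biequidimensional of dimension $d-\hgt\p$.

Excellence is used only in the following lemma.

\begin{lemma}\label{lemNorm}
Let $R$ be an excellent biequidimensional ring, let $\p$ be a prime ideal, and
let $B$ be the integral closure of $R/\p$ in $k(\p)$. Then $B$ is a finitely
generated $R$-module, and for $f\in R\setminus\p$ every prime in $\Ass_R(B/fB)$
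has height $\hgt\p+1$.
\end{lemma}
\begin{proof}
The normalization of an excellent domain is finite \cite[Theorem 78]{Ma2}. Since
$B$ is a normal Noetherian domain, $fB=\bigcap Q_i$, where each $Q_i$ is primary
for a prime $P_i$ of height one \cite[Theorem 11.5]{Ma1}. Elements of the
contraction $\q_i\subset R$ of $P_i$ act nilpotently on $B/Q_i$, and the other
elements of $R$ act injectively. Thus $\Ass_R(B/fB)\subset\{\q_i\}_i$. By the
dimension formula \cite[Theorem 15.6]{Ma1}, contraction preserves heights in a
finite extension of domains whose base is universally catenary. Hence
$\hgt(\q_i/\p)=1$.
\end{proof}

A \emph{flag} in $R$ is a chain $\Delta=(\p_0\subsetneq\ldots\subsetneq\p_n)$ of
prime ideals. Its \emph{type} is the set of their heights. We allow the empty
flag, of type $\varnothing$. Put $C_\varnothing R=R$, and for
$\Delta\neq\varnothing$ let $C_\Delta R$ be the $\p_0$-adic completion of
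$(R\setminus\p_0)^{-1}C_{\Delta\setminus\p_0}R$. By induction, $C_\Delta R$ is a
flat Noetherian $R$-algebra. For an $R$-module $M$ we write
$$M_\Delta=C_\Delta R\otimes_RM.$$
Localization and completion give natural maps $M_\Delta\to M_{\Delta'}$ for
$\Delta\subset\Delta'$, compatible with composition.

\begin{lemma}\label{lemLoc}
Let $\Delta=(\p_0,\ldots)$ be a non-empty flag and let $\p$ be a prime ideal.
\begin{enumerate}
\item If $\p\not\subset\p_0$, then $k(\p)_\Delta=0$.
\item If $\p=\p_0$, then $k(\p)_{\Delta\setminus\p}\to k(\p)_\Delta$ is bijective.
\item If $M$ is finitely generated and $f\in\p_0$, then $\bigcap_nf^nM_\Delta=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) An element of $\p\setminus\p_0$ kills $k(\p)$ and is invertible in
$C_\Delta R$. (2) Tensoring with $k(\p)$ means localizing at $\p$ and reducing
modulo $\p$, and $\p$-adic completion does not change the reduction. (3) The
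element $f$ lies in the Jacobson radical of the $\p_0$-adically complete ring
$C_\Delta R$, so Krull's intersection theorem applies to $M_\Delta$.
\end{proof}

\subsection{Notions on schemes}
The codimension of a point $p\in X$ is $\dim\OO_{X,p}$.

\begin{df}[\cite{Ba}]
A scheme of dimension $d$ is \emph{strongly biequidimensional} if it has an open
cover by spectra of biequidimensional rings of dimension $d$.
\end{df}

An equidimensional scheme of finite type over a field is excellent and strongly
biequidimensional.

For an $\OO_{X,p}$-module $N$, let $[N]$ be the direct image of $\widetilde N$
under $\Spec\OO_{X,p}\to X$.

\begin{df}
A sheaf $\F$ is \emph{pure of codimension $c$} if all its associated points have
codimension $c$. For such a sheaf put
$$\F_\eta=\bigoplus_{\codim p=c}[\F_p].$$
\end{df}

The points of codimension $c$ in the support of a local section of $\F$ are the
finitely many generic points of this support. So there is a natural map
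$\F\to\F_\eta$, and it is injective. Each element of $\F_p$, $\codim p=c$, is
killed by a power of $\m_p$, so $[\F_p]$ has no associated point other than $p$.
Thus $\F_\eta$ is pure of codimension $c$ and has the same stalks as $\F$ in
codimension $c$. In particular, $\G_\eta=\F_\eta$ whenever
$\F\subset\G\subset\F_\eta$.

\subsection{Parshin--Beilinson adeles}\label{secAdeles}
Let $X$ be a scheme of dimension $d$. We abbreviate $\A_I(X,\F)$ to $\A_I(\F)$.
A flag on $X$ is a sequence of points, each a proper specialization of the
preceding one, and its type is the set of their codimensions. We use three
properties of adeles; see \cite[\S\S2.1, 2.2, 3.1, 3.2]{Hu} or the survey
\cite[\S3.2]{Os2}.

\begin{enumerate}
\item[(A1)] The functor $\A_I$ commutes with filtered colimits. It is exact for
$I\ne\varnothing$ and left exact for $I=\varnothing$. The maps $\varphi_{IJ}$
are natural in the sheaf, and $\varphi_{JK}\varphi_{IJ}=\varphi_{IK}$.

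\item[(A2)] For $I\neq\varnothing$, the group $\A_I(\F)$ is a subgroup of the
product of the local factors $\A_\Delta(\F)$ over the flags of type $I$. If an
affine open subset $U$ contains the last point of $\Delta$, then
$\A_\Delta(\F)=\F(U)_\Delta$. For a flag $\Delta'$ of type $J$ in $U$, the
$\Delta'$-component of $\varphi_{IJ}(a)$ is the image of $a_\Delta$ under
$\F(U)_\Delta\to\F(U)_{\Delta'}$, where $\Delta\subset\Delta'$ is the subflag of
type $I$. The last rule also holds for $I=\varnothing$, with
$a_\varnothing=a|_U$.

\item[(A3)] For coherent $\F$ and $i<\min I$ we have, naturally in $\F$,
$$\A_{i\cup I}(\F)=\prod_{\codim p=i}\ \varprojlim_l\
\A_I\big([\F_p/\m_p^l\F_p]\big),$$
and $\varphi_{I,\,i\cup I}$ is induced by the maps $\F\to[\F_p/\m_p^l\F_p]$.
\end{enumerate}

Property (A3) is the inductive definition of adeles and of the boundary map
$d_0$. In \cite{Hu} its right-hand side involves only the flags lying in
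$\overline{\{p\}}$. This makes no difference: the other flags contribute a
direct summand \cite[Proposition 2.1.5]{Hu} whose local factors are all zero.

\begin{lemma}\label{lemGen}
Let $\F$ be pure of codimension $c$ and let $I\subset\{c+1,\ldots,d\}$. Then
both maps
$$\A_{c\cup I}(\F)\longrightarrow\A_{c\cup I}(\F_\eta)
\overset{\varphi}{\longleftarrow}\A_I(\F_\eta)$$
are isomorphisms.
\end{lemma}
\begin{proof}
Let $\G$ be coherent and pure of codimension $c$. Its stalks in codimension $c$
have finite length, and only finitely many are non-zero. So (A3) is a natural
isomorphism $\A_{c\cup I}(\G)\cong\A_I(\G_\eta)$, under which
$\varphi_{I,\,c\cup I}$ is induced by $\G\to\G_\eta$. By passing to the union of
coherent subsheaves, we get the same for any $\G$ that is pure of codimension
$c$. Now take $\G=\F$ and $\G=\F_\eta$, and use $(\F_\eta)_\eta=\F_\eta$.
\end{proof}

\section{Embeddings of adelic groups}

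\subsection{Local factors on affine schemes}

\begin{thm}\label{thmAff}
Let $R$ be an excellent biequidimensional ring of dimension $d$, let
$I\subset J\subset\{0,\ldots,d\}$, and let $\Delta$ be a flag of type $I$. Let
$M$ be an $R$-module with $\hgt\p\le\min J$ for all $\p\in\Ass M$. Then the map
$$M_\Delta\longrightarrow
\prod_{\substack{\Delta'\supset\Delta\\ \Delta'\text{ of type }J}}M_{\Delta'}$$
is injective.
\end{thm}
\begin{proof}
For any module $M$, denote the kernel of this map by $K_{\Delta,J}(M)$. The
source and the target are exact in $M$, and the source commutes with directed
unions. So $K_{\Delta,J}$ is left exact and commutes with directed unions. By
lemma \ref{lemDev},
\begin{equation}\label{eqDev}
K_{\Delta,J}(k(\p))=0\ \text{ for all }\p\in\Ass M
\quad\Longrightarrow\quad K_{\Delta,J}(M)=0.
\end{equation}
It remains to prove that $K_{\Delta,J}(k(\p))=0$ when $c=\hgt\p\le\min J$. We
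use descending induction on $c$, for all $\Delta$ and $J$ at once; for $c>d$
there is nothing to prove. By lemma \ref{lemLoc}(1) we may assume that all
members of $\Delta$ contain $\p$, and we may keep in the product only the flags
$\Delta'$ with the same property.

Suppose that $c\in J$. Then these flags $\Delta'$ begin with $\p$. Deleting $\p$
matches them bijectively with the flags of type $J\setminus c$ that contain
$\Delta\setminus\p$ and whose members contain $\p$. Lemma \ref{lemLoc}(2) gives
$K_{\Delta,J}(k(\p))\cong K_{\Delta\setminus\p,\,J\setminus c}(k(\p))$. So we
may assume that $c\notin J$. For $J=\varnothing$ the map is the identity, which
leaves the case $c+1\le\min J\le d$.

Let $B$ be the normalization of $R/\p$. The field $k(\p)$ is the directed union
of the modules $g^{-1}B\cong B$, $g\in R\setminus\p$, so it suffices to show
that $K_{\Delta,J}(B)=0$. Let $\q$ be the first member of $\Delta$, or a maximal
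ideal containing $\p$ if $\Delta=\varnothing$. Then $\hgt\q>c$, and we can
choose $f\in\q\setminus\p$. By lemma \ref{lemNorm}, the associated primes of
$B/f^nB$ have height $c+1\le\min J$. The induction hypothesis and \eqref{eqDev}
give $K_{\Delta,J}(B/f^nB)=0$ for all $n$. Therefore
$$K_{\Delta,J}(B)\subset\bigcap_nf^nB_\Delta=0.$$
The last equality is lemma \ref{lemLoc}(3) if $\Delta\neq\varnothing$. If
$\Delta=\varnothing$, it is Krull's intersection theorem for the finitely
generated $R_\q$-module $B_\q\supset B$.
\end{proof}

\subsection{Adelic groups on schemes}

\begin{thm}\label{thmEmb}
Let $X$ be an excellent strongly biequidimensional scheme and let
$I\subset J\subset\{0,\ldots,\dim X\}$. If all associated points of a sheaf $\F$
have codimension at most $\min J$, then
$\varphi_{IJ}\colon\A_I(\F)\to\A_J(\F)$ is injective.
\end{thm}
\begin{proof}
Let $\varphi_{IJ}(a)=0$, let $U\subset X$ be a biequidimensional affine open
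subset of dimension $\dim X$, and let $\Delta$ be a flag of type $I$ in $U$. By
(A2), $a_\Delta\in K_{\Delta,J}(\F(U))$, so $a_\Delta=0$ by theorem
\ref{thmAff}. Such subsets $U$ cover $X$, and every flag lies in one of them.
Hence $a=0$.
\end{proof}

\begin{cor}[{\cite[Theorem 1]{Ba}}]\label{corBadulin}
Let $X$ be an irreducible closed subscheme of an integral excellent strongly
biequidimensional scheme $Y$, and suppose that the ideal of $X$ in $\OO_{Y,x}$
is primary for each $x\in X$. Then all the maps $\varphi_{IJ}$ are injective for
every subsheaf $\F$ of a flat sheaf on $X$.
\end{cor}
\begin{proof}
The scheme $X$ is excellent, and it is strongly biequidimensional of dimension
$\dim Y-\codim_YX$. A non-nilpotent element of $\OO_{X,x}$ is a non-zero-divisor.
So it acts injectively on flat $\OO_{X,x}$-modules and on their submodules. Thus
$\F$ is pure of codimension $0$ on $X$, and theorem \ref{thmEmb} applies.
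\end{proof}

\begin{rem}
The local statements \cite[Theorems 2 and 3]{Ba} are cases of theorem
\ref{thmAff}. For the first take $M=\F(U)$. For the second take $M=R$ and
$M=R/\mathfrak n$, where $\mathfrak n$ is a primary ideal of height at most
$\min J$.
\end{rem}

\section{Intersections of adelic groups with $I\cap J=I\setminus0$}

In this section $X$ is an excellent strongly biequidimensional scheme of
dimension $d$.

\subsection{Principal parts}\label{secParts}
Let $\F$ be pure of codimension $c$. By (A1) and theorem \ref{thmEmb}, the
groups $\A_I(\G)$ with $\G\subset\F_\eta$ and $I\subset\{c,\ldots,d\}$ embed
compatibly in $\A_{\{c,\ldots,d\}}(\F_\eta)$. From now on we regard them as
subgroups of this group. Lemma \ref{lemGen} then reads
\begin{equation}\label{eqGen}
\A_{c\cup I}(\F)=\A_I(\F_\eta),\qquad I\subset\{c+1,\ldots,d\}.
\end{equation}

\begin{lemma}\label{lemParts}
Suppose that $\F_\eta/\F$ is pure of codimension $c+1$. Then for
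$I\subset J\subset\{c+1,\ldots,d\}$ we have
$$\A_I(\F_\eta)\cap\A_J(\F)=\A_I(\F).$$
\end{lemma}
\begin{proof}
An element of the intersection has zero image in $\A_J(\F_\eta/\F)$. By theorem
\ref{thmEmb}, its image in $\A_I(\F_\eta/\F)$ is already zero. Since $\A_I$ is
left exact, the element lies in $\A_I(\F)$. The other inclusion is clear.
\end{proof}

\subsection{Normal schemes}

\begin{thm}[{\cite[Theorem 4]{Ba}}]\label{thmNormal}
If $X$ is normal and integral, $\F$ is flat, and $I\cap J=I\setminus0$, then
$\A_I(\F)\cap\A_J(\F)=\A_{I\setminus0}(\F)$.
\end{thm}
\begin{proof}
If $0\notin I$, then $I\subset J$ and there is nothing to prove. Otherwise
$0\notin J$ and $I\setminus0\subset J$. The sheaf $\F$ is pure of codimension
$0$. By \eqref{eqGen} and lemma \ref{lemParts}, it suffices to check that
$\F_\eta/\F$ is pure of codimension $1$.

On an affine open subset $\Spec R$ with $\F=\widetilde M$, this sheaf
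corresponds to the union of the modules $g^{-1}M/M\cong M/gM$, $g\ne0$. The
module $M/gM$ is flat over $R/gR$, so its zero divisors lie in the union of the
associated primes of $gR$. These have height one, as $R$ is normal. An
associated prime of $M/gM$ contains $g$ and, by prime avoidance, lies in one of
them. So it has height one.
\end{proof}

\section{Intersections of adelic groups on projective schemes}

In this section $X\subset\PP^N$ is an equidimensional closed subscheme of
dimension $d$ over an arbitrary field. A coherent sheaf is
\emph{Cohen--Macaulay} if its non-zero stalks are Cohen--Macaulay modules.

\subsection{Limits over hypersurfaces}
Let $\F$ be coherent and pure of codimension $c$. Call an effective divisor $D$
on $\PP^N$ \emph{admissible} if it contains no associated point of $\F$. Sums of
admissible divisors are admissible, so these divisors form a directed set under
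inclusion. By homogeneous prime avoidance, which is valid over any field,
\begin{enumerate}
\item[$(*)$] a closed subscheme of $X$ that contains no associated point of $\F$
lies in an admissible divisor of positive degree.
\end{enumerate}
A local equation of an admissible $D$ acts injectively on $\F$ and bijectively
on $\F_\eta$. Hence $\F(-D)\subset\F\subset\F(D)\subset\F_\eta$. We regard
$\F|_D=\F/\F(-D)$ as a sheaf on $X$. It is locally isomorphic to $\F(D)/\F$.

\begin{lemma}\label{lemColim}
We have $\F_\eta=\bigcup_D\F(D)$, the union over admissible divisors. If $\F$ is
Cohen--Macaulay, then $\F|_D$ is Cohen--Macaulay, and both $\F|_D$ and
$\F_\eta/\F$ are pure of codimension $c+1$.
\end{lemma}
\begin{proof}
Let $\F\subset\G\subset\F_\eta$ with $\G$ coherent. Apply $(*)$ to the subscheme
defined by the annihilator of $\G/\F$. We get an admissible $D$ whose local
equations multiply $\G$ into $\F$, that is, $\G\subset\F(D)$. This proves the
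first claim.

The quotient of a Cohen--Macaulay module by a non-zero-divisor is
Cohen--Macaulay, and so has no embedded primes. Thus the associated points of
$\F|_D$ are the generic points of $D\cap\Supp\F$. They have codimension $c+1$ by
the principal ideal theorem. The claim for $\F_\eta/\F=\bigcup_D\F(D)/\F$
follows.
\end{proof}

\begin{lemma}\label{lemLim}
Let $\F$ be Cohen--Macaulay, let $c\le d-2$, and let
$I\subset\{c+1,\ldots,d\}$. Then the natural map
$$\A_I(\F)\longrightarrow\varprojlim_D\A_I(\F|_D)$$
to the limit over admissible divisors is an isomorphism.
\end{lemma}
\begin{proof}
Let $I\neq\varnothing$ and $i=\min I$. Fix a point $p$ of codimension $i$ and an
integer $l\geq1$. Since $i>c$, by $(*)$ there is an admissible $D_0$ through
$p$. For $D\supset lD_0$, the local equation of $D$ at $p$ lies in $\m_p^l$, so
$\F_p$ and $(\F|_D)_p$ have the same reduction modulo $\m_p^l$. Hence
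$$\A_{I\setminus i}\big([\F_p/\m_p^l\F_p]\big)=
\varprojlim_D\A_{I\setminus i}\big([(\F|_D)_p/\m_p^l(\F|_D)_p]\big).$$
Now apply $\prod_p\varprojlim_l$, which commutes with $\varprojlim_D$, and use
(A3).

Let $I=\varnothing$. The sheaf $\F$ has depth $d-c\ge2$ at the closed points of
its support. By the Enriques--Severi--Zariski lemma, $H^q(X,\F(-m))=0$ for
$q=0,1$ and $m\gg0$. (Indeed, for $m\gg0$ this space is dual to
$H^0(\PP^N,\mathcal{E}xt^{N-q}_{\PP^N}(\F,\omega_{\PP^N})(m))$, and the stalks
of $\F$ have projective dimension at most $N-2$ on $\PP^N$; cf.\
\cite[proof of Theorem III.7.6]{Ha}.) Therefore $H^0(X,\F)\to H^0(X,\F|_D)$ is
bijective for all admissible $D$ of large degree, and such $D$ are cofinal.
\end{proof}

\subsection{Intersections for Cohen--Macaulay sheaves}

\begin{thm}\label{thmCM}
Let $\F$ be a coherent Cohen--Macaulay sheaf on $X$, pure of codimension $c$.
Then for all $I,J\subset\{c,\ldots,d\}$ we have
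$$\A_I(\F)\cap\A_J(\F)=\A_{I\cap J}(\F).$$
\end{thm}
\begin{proof}
By theorem \ref{thmEmb}, the assertion is equivalent to the exactness of
\begin{equation}\label{eqSeq}
0\longrightarrow\A_{I\cap J}(\F)\longrightarrow\A_I(\F)\oplus\A_J(\F)
\longrightarrow\A_{I\cup J}(\F),
\end{equation}
where the last arrow is the difference of the two embeddings. It is trivial if
one of $I,J$ contains the other, in particular if $c=d$. We use descending
induction on $c$.

\emph{Case 1: $c\notin I\cup J$.} We may assume that neither set contains the
other, so $c\le d-2$. By lemma \ref{lemColim} and the induction hypothesis,
\eqref{eqSeq} is exact for $\F|_D$ for every admissible $D$. Inverse limits are
left exact, so by lemma \ref{lemLim} it is exact for $\F$.

In the remaining cases put $I'=I\setminus c$ and $J'=J\setminus c$. Apply case~1
to the Cohen--Macaulay sheaves $\F(D)$ and take the directed union over $D$. By
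lemma \ref{lemColim} and (A1),
\begin{equation}\label{eqEta}
\A_{I'}(\F_\eta)\cap\A_{J'}(\F_\eta)=\A_{I'\cap J'}(\F_\eta).
\end{equation}

\emph{Case 2: $c\in I\cap J$.} In view of \eqref{eqGen}, equality \eqref{eqEta}
is the assertion.

\emph{Case 3: $c$ lies in exactly one of the sets,} say in $I$. Then $J'=J$ and
$I'\cap J'=I\cap J$. Using \eqref{eqGen}, \eqref{eqEta} and lemma \ref{lemParts}
in turn, we get
\begin{align*}
\A_I(\F)\cap\A_J(\F)&=\A_{I'}(\F_\eta)\cap\A_J(\F_\eta)\cap\A_J(\F)\\
&=\A_{I\cap J}(\F_\eta)\cap\A_J(\F)=\A_{I\cap J}(\F).
\end{align*}
Lemma \ref{lemParts} applies because $\F_\eta/\F$ is pure of codimension $c+1$
by lemma \ref{lemColim}.
\end{proof}

\begin{cor}\label{corParshin}
If $X$ is Cohen--Macaulay and $\F$ is locally free, then \eqref{eqParshin} holds
for all $I,J\subset\{0,\ldots,d\}$.
\end{cor}
\begin{proof}
The sheaf $\F$ is Cohen--Macaulay and pure of codimension $0$.
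\end{proof}

Normal surfaces and regular threefolds are Cohen--Macaulay, so this corollary
contains \cite[Theorems 6 and 8]{Ba}.

\subsection{Intersections and Serre's condition $S_2$}
The following complement is not needed for the results above. It applies, for
example, to reflexive sheaves on normal projective varieties.

\begin{thm}\label{thmS2}
Let $\F$ be a coherent sheaf on $X$, pure of codimension $0$. Then
\eqref{eqParshin} holds for all $I,J\subset\{0,\ldots,d\}$ if and only if
$\depth\F_x\ge\min(2,\codim x)$ for all $x\in\Supp\F$.
\end{thm}
\begin{proof}
Assume the depth condition. Choose a complete intersection $W\subset\PP^N$ of
dimension $d$ that contains $X$ as a closed subscheme. Direct image to $W$ does
not change codimensions of points. It does not change the groups $\A_I$, by
(A1), (A3) and induction on $|I|$, nor the maps $\varphi_{IJ}$, by (A2). So we
may assume that $X=W$ is Gorenstein.

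Then $\F$ is reflexive by \cite[Proposition 1.4.1]{BH}: its non-zero stalks in
codimension at most one are maximal Cohen--Macaulay, hence reflexive
\cite[Theorem 3.3.10]{BH}, and its other stalks have depth at least two.
Dualizing a locally free presentation of $\F^\vee$, we get an exact sequence
$0\to\F\to\E^0\to\E^1$ with $\E^0,\E^1$ locally free. The morphism of left exact
functors
$$\A_{I\cap J}\longrightarrow\ker(\A_I\oplus\A_J\to\A_{I\cup J})$$
is an isomorphism on $\E^0$ and $\E^1$ by corollary \ref{corParshin}. So it is
an isomorphism on $\F$.

Conversely, suppose that the depth condition fails at $x$. Since $\F$ is pure,
this means that $\codim x\ge2$ and $\depth\F_x=1$. Take an admissible $D$
through $x$. Then $x$ is an associated point of $\F(D)/\F$. So there is a
coherent sheaf $\G$ with $\F\subsetneq\G\subset\F(D)$ such that $\G/\F$ is
supported on $\overline{\{x\}}$. By (A3), the functors $\A_{\{0,d\}}$ and
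$\A_{\{1,d\}}$ vanish on $\G/\F$, and $\A_{\{d\}}$ does not. Hence
$$\A_{\{d\}}(\F)\subsetneq\A_{\{d\}}(\G)\subset
\A_{\{0,d\}}(\G)\cap\A_{\{1,d\}}(\G)=\A_{\{0,d\}}(\F)\cap\A_{\{1,d\}}(\F),$$
and \eqref{eqParshin} fails.
\end{proof}

\end{document}
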